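# Sharp Poisson approximation for the gene frequency spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumdicker, Hess and Pfaffelhuber computed the mean gene frequency spectrum of the infinitely many genes model. We study its joint law. In a sample of size $n$, the first $b$ entries are asymptotically independent Poisson variables in total variation if and only if $b=o(n)$. The distance has exact order $(b/n)\log(en/b)$, and we find the leading constant. The result includes the classical site frequency spectrum. We also prove their conjecture on the variance of the pangenome size, and extend the Poisson limits to arbitrary rates of horizontal gene transfer.

## 1. Introduction

Take Kingman's $n$-coalescent with an infinite line above its root. Along each lineage, new genes are gained at rate $\theta/2>0$, and each gene present is lost independently at rate $\rho/2$. Let $G_k$ be the number of genes carried by exactly $k$ leaves, and let $G=\sum_kG_k$. For $\rho=0$, the vector $(G_1,\dots,G_{n-1})$ is the site frequency spectrum of the infinite sites model, with means $\lambda_k=\theta/k$.

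### Previous results

For $\rho>0$, Baumdicker, Hess and Pfaffelhuber [4, Theorems 4 and 5] proved
$$
\lambda_k:=\mathbb EG_k=\frac\theta k\prod_{i=0}^{k-1}\frac{n-i}{n-1-i+\rho},\qquad \mu_n:=\mathbb EG=\sum_{i=0}^{n-1}\frac{\theta}{i+\rho}. \tag{1}
$$
They gave a recursion for $\operatorname{Var}G$ and conjectured that it grows like $\mu_n$. Baumdicker and Pfaffelhuber [5] extended the means to a model with horizontal transfer at rate $\gamma$. Their variance results are expansions as $\gamma\to0$ for samples of size one and two.

For $\rho=0$, Fu [7] computed the covariances of the spectrum. Dahmer and Kersting [6], extending [8], proved a joint central limit theorem for branch lengths. They deduced that for *fixed* $b$, the counts $G_1,\dots,G_b$ converge to independent Poisson variables. I know of no earlier total variation approximation with growing $b$, even for $\rho=0$.

For the different spectrum given by the Ewens sampling formula, the range $b=o(n)$ and total variation asymptotics are classical [2,3]. Those results rest on an explicit joint law, which is not available here.

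### New results

Write $\mathrm{Po}(x)$ for the product Poisson law with mean vector $x$, and put
$$
d_n(b)=d_{TV}\big((G_1,\dots,G_b),\ \mathrm{Po}(\lambda_1,\dots,\lambda_b)\big).
$$
With independent $Z_k\sim\mathrm{Po}(\theta/k)$, define
$$
\beta(b)=\frac1{2b}\,\mathbb E\Big|\sum_{k=1}^b\big((kZ_k-\theta)^2-k^2Z_k\big)\Big|.
$$
Positive constants $c,C$ depend only on $\theta,\rho,\gamma$ and may change from line to line.

**Theorem 1.** Let $\rho\ge0$.

1. As $b/n\to0$, uniformly in $b\ge1$,
$$
d_n(b)=\big(\beta(b)+o(1)\big)\,\frac bn\log\frac nb .
$$
2. As $b\to\infty$, $\beta(b)\to\frac\theta2\big(\theta+\mathbb E|2X-\theta|\big)$. Here $X$ has the generalized Dickman law, $\mathbb Ee^{-sX}=\exp\big(-\theta\int_0^1(1-e^{-sx})\,dx/x\big)$.
3. For all $1\le b<n$,
$$
c\,\frac bn\log\frac{en}b\le d_n(b)\le C\,\frac bn\log\frac{en}b .
$$
In particular, $d_n(b)\to0$ if and only if $b=o(n)$.

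By (1), $\sum_{k\le b}|\lambda_k-\theta/k|=O(b/n)$ for $b\le n/2$. So part 1 also holds with means $\theta/k$, and the first $o(n)$ entries asymptotically carry no information about $\rho$.

The next theorem proves the conjecture of [4] in a stronger form.

**Theorem 2.** Let $\rho>0$. Then $\operatorname{Var}G=\mu_n+\sigma^2+o(1)$ for a constant $\sigma^2$ satisfying
$$
\frac{\theta^2e^{-2\rho}}{(1+\rho)^2(1+2\rho)}\le\sigma^2\le\sum_{i\ge1}\frac{\theta^2}{(i+\rho)^2}.
$$
Moreover,
$$
d_{TV}(G,\mathrm{Po}(\mu_n))\sim\frac{\sigma^2}{\sqrt{2\pi e}\,\theta\log n}.
$$

Finally, consider the stationary Moran model of [5] with $N$ individuals. Each pair resamples at rate 1, and gains and losses occur as above. Each gene is also copied from each carrier to each other individual at rate $\gamma/(2N)$, independently for different genes. Define $G$ and $d_n^N(b)$ for a sample of size $n$, using the means of this model.

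**Theorem 3.** Let $\rho>0$ and $\gamma\ge0$.

1. For all $N\ge n\ge2$, we have $0\le\operatorname{Var}G-\mathbb EG\le C$ and $d_{TV}(G,\mathrm{Po}(\mathbb EG))\le C/\log n$.
2. $\limsup_{N\to\infty}d_n^N(b)\to0$ as $b/n\to0$.

We do not claim a sharp rate or a converse in part 2.

The proof of Theorem 1 reveals the tree by successive random cuts of a circle. The leading error comes from early cuts that split off a small clade. Such a clade has a long stem, which can carry two genes of nearly equal frequency.

## 2. A martingale bound

Throughout, $\|\cdot\|$ is the $\ell^1$ norm and $e_k$ is the $k$th unit vector. For $f:\mathbb Z_+^b\to[0,1]$, put $\Phi(x)=\int f\,d\mathrm{Po}(x)$. Differentiating in $x_k$ replaces $f$ by $f(\cdot+e_k)-f$. Hence all second partial derivatives of $\Phi$ are bounded by 2, and all third ones by 4.

The following is a version of Lindeberg's argument.

**Lemma 4.** Suppose that $\xi$ has conditional law $\mathrm{Po}(\Lambda)$ given $\Lambda$. If $D_i$ are the increments of a finite martingale running from $\mathbb E\Lambda$ to $\Lambda$, then
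$$
d_{TV}(\xi,\mathrm{Po}(\mathbb E\Lambda))\le\sum_i\mathbb E\|D_i\|^2 .
$$

*Proof.* The distance equals $\sup_f\big(\mathbb E\Phi(\Lambda)-\Phi(\mathbb E\Lambda)\big)$. Expand $\Phi$ along each increment. The linear term has mean zero, and the remainder is at most $\|D_i\|^2$ in absolute value. ∎

## 3. Cuts and marks

In Sections 3–5 we write
$$
\varepsilon=b/n,\qquad L=\log(1/\varepsilon),\qquad M=\lfloor1/(2\varepsilon)\rfloor,
$$
and assume that $\varepsilon$ is sufficiently small, except in the proof of Theorem 1(3).

### The tree

We use a circular form of a classical construction (see [1]). Place the leaves on a circle in uniformly random order. Give the $n$ gaps between them a uniformly random ranking $r$, and let $c_j$ be the gap of rank $j$. Cutting at $c_1,\dots,c_m$ gives $m$ arcs, the *blocks of level $m$*. Level $m$ lasts for an independent exponential time $T_m$ of rate $\binom m2$, and $T_1=\infty$.

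This is Kingman's coalescent. Indeed, if the blocks are in uniform cyclic order, removing a uniform cut merges a uniform pair and leaves the new blocks in uniform cyclic order.

A block *touches* a gap if it contains a leaf adjacent to that gap. At each level, at most two blocks touch a given gap. Whether an arc is a block, and the subtree below it, depend only on the ranks of the gaps it touches.

Call a block *small* if it has at most $2b$ leaves. Let $2\le j\le M$, and consider the two level-$j$ blocks adjacent to $c_j$. A union bound over nearby cuts gives
$$
\mathbb P(\text{a given one has size}\le4b)\le Cj\varepsilon,\qquad
\mathbb P(\text{both have size}\le4b)\le C(j\varepsilon)^2. \tag{2}
$$
The block sizes, read from $c_j$, form a uniform composition of $n$ and are exchangeable. So the number $S_j$ of small level-$j$ blocks satisfies
$$
\mathbb E(S_j/j)^2\le C(\varepsilon+j^2\varepsilon^2). \tag{3}
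$$

### The genes

Consider the genes gained on one lineage during level $m$ and still present at its lower end. Their conditional mean number is $a_m=\frac\theta\rho(1-e^{-\rho T_m/2})$, and
$$
\alpha_m:=\mathbb Ea_m=\frac{\theta}{m(m-1)+\rho}\le\frac C{m^2}.
$$
If $\rho=0$, take $a_m=\theta T_m/2$ for $m\ge2$, and $a_1=\alpha_1=0$.

We describe one such gene by marks, under a law $\mathbb P_m$. Put a *birth mark* on a uniform level-$m$ block $B$. At each level $l>m$, put $\eta_l\sim\mathrm{Po}(\rho lT_l/2)$ *loss marks* on independent uniform blocks. Set $\eta_l=0$ for $l\le m$. After averaging over the times, the $\eta_l$ with $l>m$ are independent geometric variables with means $\rho/(l-1)$, and they are independent of $r$.

The number $K$ of carriers is the number of leaves of $B$ lying in no block with a loss mark. Given the tree, $(G_k)_{k\le b}$ has law $\mathrm{Po}(\Lambda)$, where
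$$
\Lambda_k=\sum_{m=1}^n ma_m\,\mathbb P_m(K=k\mid\text{tree}). \tag{4}
$$
All vectors below are indexed by $1\le k\le b$. Put
$$
R=\{1\le K\le b\},\qquad \lambda_{m,k}=m\alpha_m\mathbb P_m(K=k),\qquad H_m=\sum_{l>m}T_l .
$$

**Lemma 5.**

(a) $\sum_{m\le j}\lambda_{m,k}\le j\theta/(n-b)$ for all $j$ and all $k\le b$.

(b) $\mathbb P_m(R)\le Cm\varepsilon$.

(c) $\mathbb P_m(K<(1-\delta)|B|\mid\text{tree},B)\le\rho H_m/(2\delta)$. Also $\mathbb EH_m\le2/m$ and $\mathbb Ee^{mH_m/4}\le e$.

*Proof.* (a) Call a lineage *unlost* if a loss-free path joins it to a leaf. By the urn computation in [4, Section 7.2], the mean number of genes with $k$ carriers that are gained while there are exactly $i$ unlost lineages is
$$
\frac{\theta\,(k-1)!\binom{n-i}{k-1}}{(n-k+\rho)\cdots(n-1+\rho)}\le\frac\theta{n-k}.
$$
The same computation applies when $\rho=0$ and $i\ge2$. At levels $m\le j$ we have $i\le j$, which proves (a).

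(b) With probability $(1-1/m)\,m/(m+\rho)$, the cut $c_{m+1}$ misses $B$ and $\eta_{m+1}=0$. Conditionally on this, $K$ has its law under $\mathbb P_{m+1}$, because $c_{m+1}$ is uniform among the first $m+1$ cuts. Hence $\mathbb P_m(R)\ge c\,\mathbb P_j(R)$ for $j\ge4$ and $j/2\le m\le j$. The weights $m\alpha_m$ over this range sum to at least $c$, so (a) gives $\mathbb P_j(R)\le Cj\varepsilon$. For $j\le3$ use (a) directly, noting that $\mathbb P_1(R)=0$ if $\rho=0$.

(c) Each leaf of $B$ loses the gene with conditional probability at most $\rho H_m/2$. Apply Markov's inequality. Next, $\mathbb EH_m\le\sum_{l>m}2/(l(l-1))=2/m$. The exponential bound follows from $(1-x)^{-1}\le e^{2x}$ on $[0,\frac12]$. ∎

## 4. The martingale increments

Form the Doob martingale of $\Lambda$ by revealing first $c_1,\dots,c_n$ and then $T_n,\dots,T_2$. Let $D_j$ and $D'_j$ be the increments due to $c_j$ and $T_j$. Let $\mathcal F_j=\sigma(c_1,\dots,c_j)$. By rotation invariance $D_1=0$, so sums over $j$ start at 2.

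For a level-$m$ block $v$, let $\kappa_m(v)$ be the vector $\mathbb P_m(K=\cdot\mid r,B=v)$. For $j\le M$, let $E_j$ be the event that $c_j$ splits a block of size greater than $4b$ and one of the two pieces is small. This piece is unique, and we call it $v_j$. Define
$$
Y_j=\mathbf 1_{E_j}\sum_{m\ge j}\alpha_m\,\mathbb E\big[\kappa_m(v_j)\mathbf 1\{v_j\text{ is a level-}m\text{ block}\}\mid\mathcal F_j\big].
$$
On $E_j$, the cut $c_j$ is within distance $2b$ of an earlier cut. Thus
$$
\|Y_j\|\le\frac{\theta}{j-1}\mathbf 1_{E_j},\qquad\mathbb P(E_j\mid\mathcal F_{j-1})\le Cj\varepsilon. \tag{5}
$$

**Proposition 6.** We have $\|D_j\|\le C/j$ for all $j$, and
$$
\sum_{j\le M}\mathbb E\|D_j-Y_j\|^2+\sum_{j>M}\mathbb E\|D_j\|^2+\sum_j\mathbb E\|D'_j\|^2\le C\varepsilon(\log L)^3 .
$$

*Proof.* **Step 1: exchanging two ranks.** Given $r$, choose gaps $c'_j$ independently, with $c_j'$ uniform among the gaps of rank at least $j$. Let $r^j$ be $r$ with the ranks of $c_j$ and $c'_j$ exchanged. Given $\mathcal F_j$, the ranking $r^j$ has the law of $r$ given $\mathcal F_{j-1}$. So for any function $g$ of $r$,
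$$
\mathbb E[g\mid\mathcal F_j]-\mathbb E[g\mid\mathcal F_{j-1}]=\mathbb E[g(r)-g(r^j)\mid\mathcal F_j]. \tag{6}
$$

Call a block *$j$-exposed* if it has level at least $j$ and touches $c_j$ or $c'_j$. At each level each tree has at most four such blocks, and all other blocks are common to the two trees. Transport the marks from $r$ to $r^j$ by bijections that fix the unexposed blocks. The transported configuration, with the roles of $c_j$ and $c'_j$ exchanged, has the original law.

Let $A_j$ be the event that some mark lies on a $j$-exposed block. It is the same event in both trees. The pair $(B,K)$ can change only if $A_j$ occurs and $B$ touches $c_j$ or $c'_j$. Given $r$ and $c'_j$, this has probability at most $4/m$ when $m\ge j$. When $m<j$, an exposed loss mark is needed, and the probability is at most
$$
\frac4m\sum_{l\ge j}\frac{4\rho}{l(l-1)}\le\frac C{mj}. \tag{7}
$$
Multiplying by $m\alpha_m$ and summing gives $\|D_j\|\le C/j$. In particular, $\sum_{j>M}\mathbb E\|D_j\|^2\le C\varepsilon$.

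**Step 2: few exchanges affect a given gene.** We claim that for every $m$,
$$
\sum_{j\le M}\frac{\mathbb P_m(R\cap A_j)+\mathbb P_m(R,\ \eta_j\ge1)}{\max(j,m)}\le Cm\varepsilon\log(1+L^2/m). \tag{8}
$$
The following three statements hold outside an event of probability $C\varepsilon^2$.

- *Every block of level $l\le M$ has at most $CLn/l$ leaves.* The block starting at a given cut has more than $x$ leaves with probability at most $e^{-(l-1)x/n}$, for integer $x$. Take a union bound over at most $M^2$ blocks.

- *Every block of level $l\le M$ is $j$-exposed for at most $CL$ indices $j$.* Only $j\le l$ matter, and the block touches at most two of $c_1,\dots,c_l$. Given $r$ satisfying the first statement, the number of $j\le l$ for which it touches $c'_j$ is a sum of independent indicators with mean at most $CL$. Apply Chernoff's bound and a union bound.

- *At most $CL$ marks have level at most $M$ or are $j$-exposed for some $j\le M$.* Given $r$ and the $c'_j$, the number of such loss marks is a sum of independent geometric variables. Their means are at most $\frac\rho{l-1}\min(1,4M/l)$, so each is at most $\rho$ and their sum is at most $CL$. Apply Chernoff's bound.

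Every block of level above $M$ lies in a level-$M$ block, so it too is $j$-exposed for at most $CL$ indices $j\le M$. Therefore at most $CL^2$ of the events $A_j$ and $\{\eta_j\ge1\}$, $j\le M$, occur. The corresponding weights $1/\max(j,m)$ sum to at most $C\log(1+L^2/m)$. Lemma 5(b) now gives (8), since the exceptional event contributes at most $CL\varepsilon^2$.

**Step 3: genes born earlier or in large blocks.** Let $j\le M$. Using (4), write
$$
D_j=D_j^\circ+\sum_mU_{j,m}.
$$
Here $D^\circ_j$ is the contribution of levels $m\ge j$ with $B$ small, and $U_{j,m}$ is the remaining contribution of level $m$.

By (6), $U_{j,m}$ is $m\alpha_m$ times the conditional mean of a difference of two subprobability vectors. The norm of this difference has mean at most $2\mathbb P_m(R\cap A_j)$.

The norm is also always at most $C/(m\max(j,m))$. For $m<j$ this is (7). For $m\ge j$, the block $B$ must be exposed, and in one of the two trees $K\le b<|B|/2$. By Lemma 5(c), this has conditional probability at most $C/m^2$.

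Jensen's inequality and (8) give
$$
\sum_{j\le M}\mathbb E\|U_{j,m}\|^2\le C\varepsilon\,m^{-2}\log(1+L^2/m). \tag{9}
$$
By Minkowski's inequality,
$$
\sum_{j\le M}\mathbb E\Big\|\sum_mU_{j,m}\Big\|^2\le C\varepsilon\Big(\sum_{m\ge1}\frac{\sqrt{\log(1+L^2/m)}}m\Big)^2\le C\varepsilon(\log L)^3. \tag{10}
$$

**Step 4: genes born in small blocks.** The vector $D_j^\circ$ is (6) applied to
$$
g=\sum_{m\ge j}\alpha_m\sum_{v\text{ small, of level }m}\kappa_m(v).
$$
Unexposed blocks cancel, leaving at most eight terms per level. The terms for $v_j$ in $r$ give $Y_j$. Any other term at level $m$ requires one of the following events:

(i) the block split by $c_j$ has size at most $4b$;

(ii) $c'_j$ is within distance $2b$ of one of $c_1,\dots,c_j$;

(iii) a gap with $r$-rank in $(j,m]$ is within distance $2b$ of $c_j$ or $c'_j$.

To see this, suppose that none occurs. Then no small level-$m$ block of either tree touches $c'_j$. A small block of $r$ touching $c_j$ has its other end at a cut of rank below $j$, so it is $v_j$. A small block of $r^j$ touching $c_j$ has both ends of rank below $j$, which would imply (i).

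Event (i) is $\mathcal F_j$-measurable and has probability at most $C(j\varepsilon)^2$, by (2). Given $\mathcal F_j$, events (ii) and (iii) have probability at most $Cm\varepsilon$. Hence
$$
\|D_j^\circ-Y_j\|\le\frac Cj\mathbf 1_{\rm(i)}+C\sum_{m\ge j}\frac{\min(1,m\varepsilon)}{m^2}\le\frac Cj\mathbf 1_{\rm(i)}+C\varepsilon\log\frac e{j\varepsilon}.
$$
It follows that $\sum_{j\le M}\mathbb E\|D_j^\circ-Y_j\|^2\le C\varepsilon$.

**Step 5: the times.** The vector $\mathbb P_m(K=\cdot\mid\text{tree})$ depends only on $r$ and $(T_l)_{l>m}$. Thus
$$
D'_j=j(a_j-\alpha_j)\,\mathbb P_j(K=\cdot\mid\text{tree})+\sum_{m<j}U'_{j,m}, \tag{11}
$$
where $U'_{j,m}$ is the contribution of level $m$.

The first term has mean squared norm at most $Cj^{-2}\,\mathbb E[\mathbb P_j(R\mid\text{tree})^2]$. The sum over $j>M$ is at most $C\varepsilon$. For $j\le M$, Lemma 5 gives
$$
\mathbb P_j(R\mid\text{tree})\le S_j/j+q_j,\qquad q_j\le\min(1,\rho H_j),\qquad\mathbb Eq_j\le Cj\varepsilon,
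$$
where $q_j=\mathbb P_j(R,\ B\text{ not small}\mid\text{tree})$. Since $\mathbb P(H_j>8L/j)\le e\varepsilon^2$, we get $\mathbb Eq_j^2\le C\varepsilon\min(j,L)$. Together with (3), this bounds the total contribution of the first term of (11) by $C\varepsilon\log L$.

The other terms vanish if $\rho=0$, so let $\rho>0$. Fix $m<j$, condition on $r$ and $(T_l)_{l>j}$, and let $g(t)$ be the vector of probabilities of $\{K=k\}$ given $T_j=t$. Then $U'_{j,m}$ is $m\alpha_m\,g(T_j)$ minus its conditional mean.

If $T$ is standard exponential and $h(t)=\int_0^tu$ with $u\ge0$ bounded, then $\mathbb Eh(T)^2=2\mathbb E[h(T)u(T)]$. This gives Hardy's inequality $\mathbb Eh(T)^2\le4\mathbb Eu(T)^2$. Also
$$
g'=\tfrac12\rho j\,(g^+-g),
$$
where $g^+$ is defined with one extra loss mark at level $j$. Applying Hardy's inequality to $u=\|g'\|$ and rescaling, we obtain
$$
\mathbb E\|U'_{j,m}\|^2\le\frac C{m^2j^2}\,\mathbb E\|g^+(T_j)-g(T_j)\|^2 .
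$$

The extra mark lies in $B$ with probability $1/m$, so $\|g^+-g\|\le2/m$. By Minkowski's inequality, $\mathbb E\|\sum_mU'_{j,m}\|^2\le C/j^2$. This handles $j>M$.

For $j\le M$, note that $\eta_j+1$ has the law of $\eta_j$ given $\eta_j\ge1$, an event of probability $\rho/(j-1+\rho)$. Hence
$$
\mathbb E\|g^+(T_j)-g(T_j)\|\le Cj\,\mathbb P_m(R,\ \eta_j\ge1)+\mathbb P_m(R),
$$
and therefore
$$
\mathbb E\|U'_{j,m}\|^2\le\frac C{m^3}\Big(\frac{\mathbb P_m(R,\ \eta_j\ge1)}j+\frac{m\varepsilon}{j^2}\Big).
$$
By (8), the bounds (9) and (10) hold for $U'$ as well. ∎

## 5. Proof of Theorem 1

### The second-order term

Let $Q=\sum_{j\le M}\mathbb E[Y_jY_j^{\mathsf T}]$, a symmetric matrix with nonnegative entries. We first show that, uniformly in $f$,
$$
\mathbb E\Phi(\Lambda)-\Phi(\lambda)=\frac12\sum_{k,k'}Q_{kk'}\,\partial_k\partial_{k'}\Phi(\lambda)+o(\varepsilon L). \tag{12}
$$

Expand as in Lemma 4. By Proposition 6, the time increments and the cuts $j>M$ contribute $o(\varepsilon L)$. With $V_j=\mathbb E[\Lambda\mid\mathcal F_j]$, a cut $j\le M$ contributes
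$$
\mathbb E\int_0^1(1-s)\,\Phi''(V_{j-1}+sD_j)[D_j,D_j]\,ds .
$$
By (5), $\mathbb E[\|Y_j\|^2\mid\mathcal F_{j-1}]\le C\varepsilon/j$. So by Cauchy–Schwarz and Proposition 6, replacing $[D_j,D_j]$ by $[Y_j,Y_j]$ costs $O(\varepsilon L^{1/2}(\log L)^{3/2})$ in total.

Next replace the argument of $\Phi''$ by $\lambda$. Since $\|D_j\|\le C/j$, this costs at most
$$
C\sum_{j\le M}\frac\varepsilon j\Big(\mathbb E\|V_{j-1}-\lambda\|+\frac1j\Big).
$$
By (5) and Proposition 6,
$$
\mathbb E\|V_{j-1}-\lambda\|\le\sum_{i<j}\big(\mathbb E\|Y_i\|+\mathbb E\|D_i-Y_i\|\big)\le Cj\varepsilon+C(j\varepsilon)^{1/2}(\log L)^{3/2}.
$$
The cost is thus $O(\varepsilon(\log L)^{3/2})$, and (12) follows.

### The matrix $Q$

We claim that, uniformly in $k\le b$ and for each fixed $\delta\in(0,1)$,
$$
\sum_{k'}Q_{kk'}\le(1+o(1))\frac{2\theta^2L}n,\qquad\sum_{|k-k'|\le\delta b}Q_{kk'}\ge(1-o(1))\,2\theta^2\varepsilon L. \tag{13}
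$$

Given the set of the first $m$ cuts and all higher ranks, the first $m$ ranks are uniformly arranged. So under $\mathbb P_m$, the larger rank of the two ends of $B$ is independent of $K$. It equals $j\le m$ with probability $(j-1)/\binom m2$. Consequently
$$
\mathbb EY_j(k)\le\sum_{m\ge j}\lambda_{m,k}\,\frac{j-1}{\binom m2}.
$$
Using (5),
$$
\sum_{k'}Q_{kk'}\le\sum_{j\le M}\frac{\theta}{j-1}\mathbb EY_j(k)\le2\theta\sum_m\lambda_{m,k}\min\Big(\frac1m,\frac M{m^2}\Big)\le\frac{2\theta^2(L+C)}{n-b}.
$$
The last step is summation by parts with Lemma 5(a). This proves the first inequality.

For the second, let $L\le j\le M/L$. Each block adjacent to $c_j$ has size at most $b$ with probability $(1+o(1))j\varepsilon$. By (2),
$$
\mathbb P(E_j,\ |v_j|\le b)=(2+o(1))j\varepsilon .
$$
On this event, for $j\le m\le j\sqrt L$, the block $v_j$ is still uncut at level $m$ with conditional probability $1-O(m\varepsilon)=1-o(1)$. By Lemma 5(c), $Y_j$ then has mass at least $(1-o(1))\theta/j$ on $[(1-\delta)|v_j|,|v_j|]$. Summing $2j\varepsilon\cdot\theta^2/j^2$ over $L\le j\le M/L$ proves (13).

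### The constant

By (13), $Q$ has total mass $(2+o(1))\theta^2\varepsilon L$. Let $(I,I')$ have law proportional to $Q$. Again by (13), the common law of $I$ and $I'$ is within $o(1)$ in total variation of the uniform law on $\{1,\dots,b\}$, and $|I-I'|/b\to0$ in probability.

Take an independent $Z\sim\mathrm{Po}(\lambda)$ and set
$$
\chi=\mathrm{Law}(Z+e_I+e_{I'})-2\,\mathrm{Law}(Z+e_I)+\mathrm{Law}(Z).
$$
This signed measure has total mass zero. Taking the supremum over $f$ in (12) gives
$$
d_n(b)=\Big(\frac{\theta^2}2\|\chi\|+o(1)\Big)\varepsilon L. \tag{14}
$$
Passing to subsequences, we may assume that $b$ is constant or tends to infinity.

*Constant $b$.* Then $\lambda_k\to\theta/k$ and $\mathbb P(I=I')\to1$. Relative to the law of $Z$, the laws of $Z+e_k$ and $Z+2e_k$ have densities $Z_k/\lambda_k$ and $Z_k(Z_k-1)/\lambda_k^2$. Substitution gives $\frac{\theta^2}2\|\chi\|\to\beta(b)$.

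*The case $b\to\infty$.* View vectors as point configurations. Consider those with two points in $[\delta b,b]$, counted with multiplicity, at distance at most $\delta^3b$. Since $\lambda_k\le C/(\delta b)$ on this interval, both $Z$ and $Z+e_I$ lie in this set with probability at most $C\delta+o(1)$. In contrast, $Z+e_I+e_{I'}$ lies in it with probability at least $1-2\delta-o(1)$.

As $\delta$ is arbitrary, the first term of $\chi$ is asymptotically singular to the other two. Thus
$$
\|\chi\|=1+\mathbb E\Big|1-\frac2b\sum_{k\le b}\frac{Z_k}{\lambda_k}\Big|+o(1).
$$
We have $\lambda_k=(1+O(\varepsilon))\theta/k$. So $b^{-1}\sum_kZ_k/\lambda_k$ has bounded second moment and, by its Laplace transform, converges in law to $X/\theta$. Hence
$$
\frac{\theta^2}2\|\chi\|\to\frac\theta2\big(\theta+\mathbb E|2X-\theta|\big).
$$
The same argument with $I=I'$ uniform and means $\theta/k$ shows that $\beta(b)$ has this limit. This proves parts 1 and 2.

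*Part 3.* Each $\beta(b)$ is positive, as is their limit. So part 1 gives part 3 for $b/n\le\varepsilon_0$, for some $\varepsilon_0>0$.

For $b/n>\varepsilon_0$ the upper bound is trivial. For the lower bound, $d_n(b)$ is nondecreasing in $b$, so $d_n(b)\ge d_n(\lfloor\varepsilon_0n\rfloor)\ge c$ when $n\ge1/\varepsilon_0$. For each of the finitely many other $n$, the variable $\Lambda_1$ has positive mean and tends to zero as $T_2,\dots,T_n\to0$. It is therefore nonconstant, so $\operatorname{Var}G_1>\mathbb EG_1$ and $d_n(b)\ge d_n(1)>0$. ∎

## 6. Proof of Theorem 2

Put one Poisson process of losses on the tree. Let $\mathcal L_i$ be the unlost length accumulated while there are exactly $i$ unlost lineages. As in [4, Section 7.1], their number drops from $i$ to $i-1$ at rate $i(i-1+\rho)/2$. So the $\mathcal L_i$ are independent exponential variables with means $2/(i-1+\rho)$. Given the tree, $G$ is Poisson with mean
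$$
W_n=\frac\theta2\,\mathbb E\Big[\sum_{i=1}^n\mathcal L_i\,\Big|\,\text{tree}\Big].
$$
The last unlost lineage is lost at rate $\rho/2$ whatever the tree, so $\mathbb E[\mathcal L_1\mid\text{tree}]$ is constant. Conditional expectation does not increase variance, and hence
$$
\operatorname{Var}G-\mu_n=\operatorname{Var}W_n\le\sum_{i=1}^{n-1}\frac{\theta^2}{(i+\rho)^2}.
$$

*Convergence.* Realize all samples as nested subsamples of one infinite coalescent, with common loss marks. The first time with at most $i$ unlost lineages is nondecreasing in $n$ and has bounded second moment. So each $\mathcal L_i$ converges in $L^2$ as $n\to\infty$. Also $\operatorname{Var}\sum_{i>h}\mathcal L_i\le C/h$, uniformly in $n$. It follows that $U_n=W_n-\mu_n$ converges in $L^2$. Let $\sigma^2=\lim\mathbb EU_n^2$.

*Lower bound.* Consider the two subtrees below the lower end of level 2. Let $u,u'\ge e^{-\rho H_2/2}$ be the probabilities that a gene at the top of each reaches one of its leaves. By inclusion–exclusion and stationarity along lineages, $W_n$ equals a quantity not depending on $T_2$, minus $\frac\theta\rho e^{-\rho T_2}uu'$. Therefore
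$$
\operatorname{Var}W_n\ge\frac{\theta^2}{\rho^2}\operatorname{Var}(e^{-\rho T_2})\,\mathbb Ee^{-2\rho H_2}\ge\frac{\theta^2e^{-2\rho}}{(1+\rho)^2(1+2\rho)}.
$$

*Total variation.* In dimension one, Cauchy–Schwarz and the norms of the Charlier polynomials give $|\Phi^{(p)}(x)|\le(p!/x^p)^{1/2}$. Taylor's formula gives
$$
\mathbb E\Phi(W_n)-\Phi(\mu_n)=\mathbb E\Big[U_n^2\int_0^1(1-s)\Phi''(\mu_n+sU_n)\,ds\Big]. \tag{15}
$$
Since $\mu_n+sU_n\ge(1-s)\mu_n$, the integral is at most $\sqrt2/\mu_n$ in absolute value.

The variables $U_n^2$ are uniformly integrable, so the event $|U_n|>\mu_n^{1/4}$ contributes $o(1/\mu_n)$. On its complement, use the bound on $\Phi'''$. Thus (15) equals $\frac12\sigma^2\Phi''(\mu_n)+o(1/\mu_n)$, uniformly in $f$. Finally, for $Z\sim\mathrm{Po}(\mu)$ and a standard normal $\mathcal N$,
$$
\sup_f\Phi''(\mu)=\frac{\mathbb E|(Z-\mu)^2-Z|}{2\mu^2}\sim\frac{\mathbb E|\mathcal N^2-1|}{2\mu}=\frac2{\mu\sqrt{2\pi e}} .
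$$
Since $\mu_n\sim\theta\log n$, the theorem follows. ∎

## 7. Proof of Theorem 3

Use the graphical construction of [5] on $(-\infty,0]$. Resampling arrows are shared by all genes, and each gene has its own loss marks and transfer arrows.

### Part 1

Let $J_t$ be the number of individuals at time $-t$ from which a gene would reach the sample. This is a birth–death chain started at $n$, with down rate $i(i-1+\rho)/2$ and up rate $\gamma i(1-i/N)/2$. Given the resampling arrows, $G$ is Poisson with mean
$$
W=\theta\,\mathbb E[\tau\mid\text{resampling arrows}],\qquad\tau=\tfrac12\int_0^\infty J_t\,dt .
$$

By a time change, $\tau$ is the absorption time of the chain with down rate $i-1+\rho$ and up rate $\gamma(1-i/N)$. It is a sum of independent passage times $\tau_i$ from $i$ to $i-1$.

For $i\ge2\gamma+2$, $\tau_i$ is dominated by the busy period of an M/M/1 queue with arrival rate $\gamma$ and service rate $i-1$. So
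$$
\mathbb E\tau_i^2\le\frac{2(i-1)}{(i-1-\gamma)^3}\le\frac C{i^2}.
$$
Each remaining $\tau_i$ consists of a geometric number of holding times and copies of $\tau_{i+1}$. Downward induction bounds its second moment uniformly in $N$.

Hence $\operatorname{Var}G-\mathbb EG=\operatorname{Var}W\le\theta^2\operatorname{Var}\tau\le C$. Also $\mathbb EG\ge\mu_n\ge c\log n$. Formula (15), with $W$ and its mean in place of $W_n$ and $\mu_n$, gives the total variation bound.

### Part 2

For each gene, trace the ancestry of the sample through the resampling arrows and through both branches at that gene's transfer arrows. Record losses as marks. This ancestry consists of the sample's Kingman tree and some *extra lines*.

At level $l$, the number $x$ of extra lines rises at rate at most $\gamma(l+x)/2$ and falls at rate $lx+\binom x2$. The drift of $x^2$ is therefore at most $l(C-x^2)$. Since $x_0=0$,
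$$
\mathbb E[x_t^2\mid\text{tree}]\le C\quad\text{for all }t\text{ and }N. \tag{16}
$$

Fix an integer $h\ge2$. Call a gene *recent* if it is gained on the Kingman tree at a level above $h$.

**Other genes are negligible.** Fix $t>0$. By (16), the nonrecent genes of age at most $t$ in the sample have mean number at most $Cht$.

Those of age greater than $t$ have mean number at most
$$
w_N(n)=\frac\theta2\int_t^\infty\mathbb EJ_s\,ds,
$$
which counts all sampled genes of such ages. This quantity is nondecreasing in $n$ and $N$. It is also bounded. Indeed, $(\mathbb EJ)'\le\frac12(1+\gamma)\mathbb EJ-\frac12(\mathbb EJ)^2$ bounds $\mathbb EJ_t$, and by part 1 the remaining integral from state $i$ is at most $Ci$. Put $w(n)=\lim_Nw_N(n)$ and $w(\infty)=\lim_nw(n)$.

By exchangeability, a gene with at most $b$ carriers occurs among the first $p$ sampled individuals with probability at most $pb/n$. So, as $N\to\infty$, the mean number of nonrecent genes with between 1 and $b$ carriers has upper limit at most
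$$
Cht+w(\infty)-w(p)+\frac{pb}n\,w(\infty).
$$
Let $b/n\to0$, then $p\to\infty$, then $t\to0$. The mean tends to zero. Deleting these genes therefore changes both the spectrum and its Poisson approximation by $o(1)$ in total variation.

**Decoupling the recent genes.** Fix $n$. There are finitely many recent genes, and the law of their birth points does not depend on $N$. As $N\to\infty$, the jump rates of their joint ancestry converge. In the limit, each pair of lines merges at rate 1, and each line in a gene's ancestry branches for that gene at rate $\gamma/2$. This chain is nonexplosive, so the law and mean of the recent spectrum converge. We now work with the limit.

Given the tree, the ancestries of different genes can be coupled to independent ones until extra lines of two genes merge. By (16), a given pair causes failure with probability at most $C$ times the age of its younger member. The total failure probability is at most
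$$
C\sum_{h<m'\le m}\mathbb E[m'T_{m'}\,mT_m\,H_{m-1}]\le C\sum_{h<m'\le m}\frac1{m'm^2}\le\frac Ch .
$$

**Applying Lemma 4.** The decoupled spectrum is Poisson given the tree. We use the filtration of Section 4.

A gene's marks on the tree are now its birth, its losses, and the points where extra lines leave or join the tree. Given the $T_l$, the times of the marks and the graph of extra lines are independent of $r$. The marks lie on independent uniform blocks. Apart from the birth, their mean number at level $l$ is at most $ClT_l$, by (16). The carriers are determined by these data, with the marked blocks regarded as sets of leaves.

The exchange in Step 1 of Proposition 6 thus affects a gene born at level $m$ with conditional probability at most
$$
\frac4m\mathbf 1\{m\ge j\}+CH_{\max(j,m)-1}.
$$
Multiply by $\theta mT_m/2$, average over the times and sum over $m>h$. This gives
$$
\|D_j\|\le C\,\frac{1+\log_+(j/h)}{\max(j,h)}. \tag{17}
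$$

The times $T_j$ with $j\le h$ have no effect. For $j>h$, replace $T_j$ by an independent copy $T'_j$. The genes born at level $j$ in the two versions have mean number at most $Cj(T_j+T_j')$.

For a gene born at a level in $(h,j)$, couple the two ancestries identically at levels above $j$. If neither has an event during level $j$, continue identically afterwards. By (16), this fails with probability at most $Cj(T_j+T'_j)$. There are at most $C(1+\log(j/h))$ such genes on average. So $(\mathbb E\|D'_j\|^2)^{1/2}$ also satisfies the bound (17).

The squares of these bounds sum to at most $C/h$. Lemma 4 and the two preceding reductions give
$$
\limsup_{b/n\to0}\ \limsup_{N\to\infty}d_n^N(b)\le C/h .
$$
Since $h$ is arbitrary, the proof is complete. ∎
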